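\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{natbib}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{Integrability of Seminorms by Resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of A.~Basse's theorem on integrability
and equivalence of $L^p$-norms for seminorms of weak chaos elements. A small
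power of the norm of a polynomial is bounded pointwise by resampled averages
of itself, and these are estimated by a binomial expansion in one variable.
One argument covers all orders and all exponents, and symmetry plays no role
in it. We also show that one non-symmetric case of the original statement is
false, and supply the missing hypothesis.
\end{abstract}

\section{Introduction}

Consider a process $X=(X_t)_{t\in T}$, with $T$ countable, whose
finite-dimensional laws are limits of laws of polynomials of order $d$ in
independent random variables. Let $N$ be a seminorm of its paths, such as the
supremum or the $p$-variation. According to \citet[Theorem~2.3]{Basse}, under
a tail condition $C_q$ on the variables, $N(X)<\infty$ a.s.\ implies that the
moments of $N(X)$ up to order $q$ are finite and equivalent. (We quote that
paper from its arXiv version of September 2009.) The difficulty lies in a
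dimension-free inequality for vector-valued polynomials, which Basse assembles
from several earlier theorems. Here it is proved directly, from the
inequalities of H\"older and Minkowski and the binomial formula.

Basse's statement has three cases: $q=\infty$; $q<\infty$ with symmetric
variables; and $q<\infty$, $d=1$ with arbitrary variables. We prove the first
two in full, with a better exponential bound in the first. The third is false
as stated; see Proposition~\ref{pro}\eqref{counter}. We prove it under a
non-degeneracy assumption, and then for every $d$.

\subsection{Chaos Elements and Conditions $C_q$ and $D_q$}

Write $\norm{Y}_p=E[\abs{Y}^p]^{1/p}$ for $p>0$, where $\abs{\,\cdot\,}$ is
the absolute value or the norm of the space in which $Y$ takes its values. A
prime always indicates an independent copy. A tetrahedral polynomial of order
$d\geq1$ is a map
\[
  Q(z)=\sum_{A\subseteq\{1,\dots,n\},\ \abs{A}\leq d}x_A\prod_{i\in A}z_i,
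  \qquad z\in\R^n,
\]
with vector coefficients $x_A$. A pseudo-seminorm is a seminorm that may take
the value $\infty$. We fix a collection $\h=\{\h_\xi:\xi\in I\}$ of families
of independent real random variables, and call the elements of
$\bigcup_\xi\h_\xi$ the variables of $\h$.

\begin{definition}
A Borel random element $X$ of a locally convex space $F$ is a \emph{weak chaos
element of order $d$} if, for any $\ell_1,\dots,\ell_k\in F^*$, the vector
$(\ell_1(X),\dots,\ell_k(X))$ is a limit in distribution of vectors
$Q(Z_1,\dots,Z_n)$. Here $Q$ is an $\R^k$-valued tetrahedral polynomial of
order $d$, the $Z_i$ are distinct members of one $\h_\xi$, and $Q,n,\xi$ may
vary along the sequence.
\end{definition}

This notion is unchanged if we discard constant variables, or replace each $Z$
by an affine image $aZ+b$ with $a\neq0$. The first two conditions below are
those of \citet{Basse}.
\begin{itemize}
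\item $C_q$, for $0<q<\infty$: there are $\beta_1,\beta_2>0$ and, for each
variable $Z$ of $\h$, a number $c_Z>0$ such that
\begin{gather}
  P(\abs{Z}\geq c_Z)\geq\beta_1,\label{mass}\\
  E[\abs{Z}^q;\abs{Z}>s]\leq\beta_2s^qP(\abs{Z}>s),\qquad s\geq c_Z.
  \label{tail}
\end{gather}
\item $C_\infty$: there is $\beta_3\geq1$ such that each variable $Z$ of $\h$
is bounded and $\norm{Z-EZ}_\infty\leq\beta_3\norm{Z-EZ}_2$.
\item $D_q$, for $0<q<\infty$: the same as $C_q$, with \eqref{mass} replaced by
\begin{equation}\label{spread}
  P(\abs{Z-Z'}\geq\gamma c_Z)\geq\gamma,
\end{equation}
where $\gamma\in(0,1]$ does not depend on $Z$.
\end{itemize}
Taking $s=c_Z$ in \eqref{tail} gives
\begin{equation}\label{moment}
  E\abs{Z}^q\leq(1+\beta_2)c_Z^q.
\end{equation}

\begin{proposition}\label{pro}
Let $0<p<q<\infty$.
\begin{enumerate}[(i)]
\item\label{sym} If $C_q$ holds and all variables have median zero, in
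particular if they are symmetric, then $D_q$ holds with $\gamma=\beta_1/2$.
\item\label{bounded} If all variables satisfy $EZ=0$, $EZ^2=1$ and
$\abs{Z}\leq\beta$, then $D_q$ holds with $\beta_2=1$ and
$\gamma=1/(4\beta^2)$.
\item\label{nondeg} If $C_q$ holds and no sequence of variables $Z/c_Z$
converges in distribution to a constant, then $D_q$ holds.
\item\label{counter} There are an $\h$ satisfying $C_q$ for every finite $q$
and a real weak chaos element of order one with no finite moment of positive
order.
\item\label{necessary} Let $Z_1,Z_2,\dots$ be independent copies of a
non-constant $Z$ with median zero, and let $Y_n=\max_{i\leq n}\abs{Z_i}$. If
$\norm{Y_n}_q\leq K\norm{Y_n}_p<\infty$ for all $n$, then $Z$ satisfies $D_q$
with constants depending only on $K,p,q$.
\end{enumerate}
\end{proposition}

\noindent The proof is in Section~\ref{proofs}. Only \eqref{sym} and
\eqref{bounded} are needed to recover Basse's first two cases; the other parts
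concern the third. Part \eqref{nondeg} covers his non-symmetric examples,
namely variables with a common non-degenerate law and the inverse Gaussian
random measure, for which the $Z/c_Z$ have uniformly bounded densities. Part
\eqref{necessary} shows that $D_q$ is the right repair: if each law in $\h$
occurs infinitely often in some $\h_\xi$, the moment inequality can hold only
if the non-constant variables, centred at their medians, satisfy $D_q$.

\subsection{Earlier Results on Integrability of Seminorms}

The Gaussian case goes back to \citet{Fernique70}. \citet{Borell79} treated
Rademacher chaos by applying the scalar hypercontractive inequality of
\citet{Bonami} to the norm. The hypercontraction method was developed further
by \citet{Borell84}, \citet{KS88} and \citet{KwS}. For $q<\infty$, Basse draws
on three places in \citet{KW}: item 2.2.4 for $d=1$, the proof of Theorem~6.6.2
for $d\geq2$ and $q>1$, and Remark~6.9.1 for $q\leq1$. For $q=\infty$ he
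reworks the proof of \citet[Theorem~4.1]{Borell84} with an extremal estimate
for polynomials. Constants exponential in $d$, like ours, are known for
Rademacher chaos; see \citet{EI}.

The usual method starts from $\norm{x+\sigma Zy}_q\leq\norm{x+Zy}_p$. This
needs centred variables, and for $p<1$ it fails even for a random sign. We
resample $Z$ instead of shrinking it, and we work with the scalar function
$\abs{Q}^\alpha$ for a small $\alpha$. Every pair of exponents then reduces to
the pair $(2,m)$ with $m$ an integer. The linear term of the binomial expansion
vanishes whatever the law of $Z$. The resampling is undone by a finite identity,
which requires only subadditivity. Thus no symmetrization, decoupling, maximal
inequality or splitting into homogeneous parts is needed.

This reduction and the estimate in Lemma~\ref{one} are our contribution; the
other ingredients have known sources. The identity combines a random partition
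of the variables with M\"obius inversion. The same device is used, together
with hypercontractivity, by \citet{ABPSS} to correct errors in low-degree
polynomials on the Boolean cube. Tensorization by Minkowski's inequality,
Riesz products and the two-point inequality go back to \citet{Bonami}. The
passage from polynomials to weak chaos follows Basse, who relies on
\citet[Corollary~1.4]{KS86} and \citet[Lemme~1.2.2]{Fernique97}.
Proposition~\ref{pro}\eqref{necessary} is essentially contained in
\citet[Theorem~4.6]{HKLSSZ}. For a different problem, \citet{Adamczak} uses a
condition like \eqref{spread} and a two-point example like ours.

\section{Main results}

Let $Z=(Z_1,\dots,Z_n)$ have independent coordinates, and let $Q$ be a
tetrahedral polynomial of order $d$ with values in a normed space. Everything
rests on the following inequalities.

\begin{lemma}\label{key}
\begin{enumerate}[(i)]
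\item\label{key1} If $0<p<q<\infty$ and the $Z_i$ satisfy $D_q$, then
\[
  \norm{Q(Z)}_q\leq C^d\norm{Q(Z)}_p<\infty,
\]
where $C$ depends only on $p,q,\beta_2,\gamma$.
\item\label{key2} If $EZ_i=0$, $EZ_i^2=1$ and $\abs{Z_i}\leq\beta$, then for
every even integer $m\geq\beta^2$,
\[
  \norm{Q(Z)}_m\leq\big(2e\lceil\beta\sqrt m\,\rceil\big)^d\norm{Q(Z)}_2.
\]
\end{enumerate}
\end{lemma}

\noindent Part \eqref{key2} serves only for the exponential bound. For
$\sigma\in[0,1]$, let $R_\sigma f(z)$ be the expected value of $f$ after each
coordinate $z_i$ has, independently, been kept with probability $\sigma$ and
replaced by $Z_i'$ otherwise. Thus $R_\sigma$ is the product of the
one-variable operators
\begin{equation}\label{resample}
  \phi\mapsto\sigma\phi+(1-\sigma)E\phi(Z_i).
\end{equation}
The next lemma, which assumes nothing about the laws of the $Z_i$, allows us to
take $\sigma$ as small as we please.

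\begin{lemma}\label{pointwise}
For each integer $k\geq1$ there are $L\leq(2ek)^d$ and
$\sigma_1,\dots,\sigma_L\in[0,1/k]$ such that, for $0<\alpha\leq1$ and
$f=\abs{Q}^\alpha$,
\begin{equation}\label{pw1}
  f(z)\leq\sum_{j=1}^LR_{\sigma_j}f(z),\qquad z\in\R^n.
\end{equation}
If the $Z_i$ are centred, then also
\begin{equation}\label{pw2}
  \abs{Q(z)}\leq\sum_{j=1}^L\abs{Q(\sigma_jz)},\qquad z\in\R^n.
\end{equation}
\end{lemma}

\noindent Both lemmas are proved in Section~\ref{proofs}. They lead to the main
theorem.

\begin{theorem}\label{main}
Let $X$ be a weak chaos element of order $d$ in a metrizable locally convex
space $F$, lying a.s.\ in a closed separable subset. Let $N$ be a lower
semicontinuous pseudo-seminorm on $F$ with $N(X)<\infty$ a.s. Suppose that
\begin{enumerate}[(a)]
\item $q<\infty$ and $\h$ satisfies $D_q$, as it does when it satisfies $C_q$
and its variables are symmetric; or
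\item $q=\infty$ and $\h$ satisfies $C_\infty$.
\end{enumerate}
Then for all finite $0<p<r\leq q$,
\begin{equation}\label{equiv}
  \norm{N(X)}_r\leq C^d\norm{N(X)}_p<\infty,
\end{equation}
where $C$ depends only on $p,q,\beta_2,\gamma$ in case (a), and only on
$p,r,\beta_3$ in case (b). In case (b), moreover,
\begin{equation}\label{exp}
  E\big[e^{\epsilon N(X)^{2/d}}\big]<\infty\qquad\text{for all}\quad
  \epsilon<\frac{d}{8e^3\beta_3^2\norm{N(X)}_2^{2/d}}.
\end{equation}
\end{theorem}

\noindent Basse's bound has $e2^{d+5}\beta_3^4$ in place of $8e^3\beta_3^2$.
Since $e^2<8$ and $\beta_3\geq1$, it is implied by \eqref{exp}. The statement
for processes is the case $F=\R^T$ with the product topology.

Two standard facts carry Lemma~\ref{key} over to $N(X)$.

\begin{lemma}\label{sup}
Let $F$ and $N$ be as in Theorem~\ref{main}, and let $A\subseteq F$ be
separable. There are $\ell_1,\ell_2,\ldots\in F^*$ with
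$N=\sup_j\abs{\ell_j}$ on $A$.
\end{lemma}
\begin{proof}
The set $\{N\leq1\}$ is closed, convex and symmetric. By the Hahn--Banach
theorem, $N$ is therefore the supremum of $\abs{\ell}$ over all $\ell\in F^*$
with $\abs{\ell}\leq N$. For each rational $t$, the corresponding open sets
$\{\abs{\ell}>t\}$ cover the separable metrizable space $A\cap\{N>t\}$, so
countably many of them do. Collect these functionals over all rational $t$.
\end{proof}

\begin{lemma}\label{limit}
Let $0<p<r<\infty$, and let $Y_j\geq0$ converge in distribution to a finite
$Y$. If $\norm{Y_j}_r\leq K\norm{Y_j}_p<\infty$ for all $j$, then
$\norm{Y}_r\leq K\norm{Y}_p<\infty$.
\end{lemma}
\begin{proof}
H\"older's inequality gives, for $t>0$,
\begin{equation}\label{PZ}
  \norm{Y_j}_p^p\leq t^p+\norm{Y_j}_r^p\,P(Y_j>t)^{1-p/r}.
\end{equation}
By tightness, choose $t$ with $K^pP(Y_j>t)^{1-p/r}\leq1/2$ for all $j$. Then
$\norm{Y_j}_p^p\leq2t^p$, so $(Y_j)$ is bounded in $L^r$ and $(Y_j^p)$ is
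uniformly integrable. Hence $\norm{Y_j}_p\to\norm{Y}_p<\infty$, while
$\norm{Y}_r\leq\liminf_j\norm{Y_j}_r$ by Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{sup}, $Y=N(X)$ is the a.s.\ limit of the variables
$\max_{j\leq k}\abs{\ell_j(X)}$. Each of these is a limit in distribution of
variables $\abs{Q(Z)}$, with $Q$ taking values in $\R^k$ under the maximum
norm. Two applications of Lemma~\ref{limit} thus transfer the inequalities of
Lemma~\ref{key} to $Y$. As $\norm{Y}_r\leq\norm{Y}_q$, this proves case (a).

In case (b), normalize the variables so that $EZ=0$, $EZ^2=1$ and
$\abs{Z}\leq\beta_3$. They satisfy $D_r$ by
Proposition~\ref{pro}\eqref{bounded}, so \eqref{equiv} follows from case (a).
Next apply Lemma~\ref{key}\eqref{key2}, with $m$ the least even integer
$\geq2j/d$. As $j\to\infty$,
\[
  E[Y^{2j/d}]^{1/j}\leq\norm{Y}_m^{2/d}
  \leq(1+o(1))\,8e^2\beta_3^2\,\frac jd\,\norm{Y}_2^{2/d}.
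\]
Since $j!\geq(j/e)^j$, the root test applied to
$\sum_j\epsilon^jE[Y^{2j/d}]/j!$ gives \eqref{exp}.
\end{proof}

\section{Proofs of Proposition~\ref{pro} and Lemmas~\ref{key}
and~\ref{pointwise}}\label{proofs}

\begin{proof}[Proof of Proposition~\ref{pro}]
\eqref{sym} The disjoint events $\{Z\geq c_Z,\,Z'\leq0\}$ and
$\{Z\leq-c_Z,\,Z'\geq0\}$ have total probability at least $\beta_1/2$, and
$\abs{Z-Z'}\geq c_Z$ on both.

\eqref{bounded} With $c_Z=\beta$, both sides of \eqref{tail} vanish. Also
$2=E\abs{Z-Z'}^2\leq1+4\beta^2P(\abs{Z-Z'}\geq1)$, which gives \eqref{spread}.

\eqref{nondeg} If \eqref{spread} fails for every $\gamma$, then
$(Z-Z')/c_Z\to0$ in probability along some sequence of variables. By
\eqref{moment}, $Z/c_Z$ converges in distribution along a subsequence. The
limit equals an independent copy of itself a.s., so it is constant.

\eqref{counter} Take independent $Z_n$ with $P(Z_n=0)=2^{-n}=1-P(Z_n=1)$,
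$n\geq1$. They satisfy $C_q$ with $c_Z=1$, $\beta_1=1/2$ and $\beta_2=1$. The
series $X=\sum_n2^{n^2}(1-Z_n)$ has a.s.\ finitely many non-zero terms, yet
$E[X^p]\geq\sup_n2^{pn^2-n}=\infty$ for every $p>0$.

\eqref{necessary} By \eqref{PZ} with $r=q$, there is
$\delta=\delta(K,p,q)\in(0,1/2)$ such that
$P(Y_n>\delta\norm{Y_n}_q)>\delta$ for all $n$. The case $n=1$ gives
\eqref{mass} with $c_Z=\delta\norm{Z}_q$. Let $s\geq c_Z$ with
$u=P(\abs{Z}>s)>0$, and put $n=\max(1,\lfloor\delta/u\rfloor)$. Then
$\delta\norm{Y_n}_q\leq s$: this is clear if $n=1$, and otherwise it follows
from $P(Y_n>s)\leq nu\leq\delta$. On the event that exactly one $\abs{Z_i}$
exceeds $s$, that one equals $Y_n$. Hence
\[
  (s/\delta)^q\geq E[Y_n^q]\geq n(1-u)^{n-1}E[\abs{Z}^q;\abs{Z}>s]
  \geq\frac{\delta}{4u}E[\abs{Z}^q;\abs{Z}>s].
\]
This is \eqref{tail}, and \eqref{sym} applies.
\end{proof}

We turn to the main argument, starting with the pointwise bound.

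\begin{proof}[Proof of Lemma~\ref{pointwise}]
Give the indices $1,\dots,n$ independent uniform colours from
$\Gamma=\{1,\dots,kd\}$, independently of $Z'$. For $S\subseteq\Gamma$, let
$z^S$ have $i$th coordinate $z_i$ if the colour of $i$ lies in $S$, and $Z_i'$
otherwise. Then
\begin{equation}\label{identity}
  Q(z)=\sum_{J\subseteq\Gamma,\ \abs{J}\leq d}\ \sum_{S\subseteq J}
  (-1)^{\abs{J\setminus S}}Q(z^S).
\end{equation}
Indeed, without the restriction $\abs{J}\leq d$ this is M\"obius inversion,
since $z^\Gamma=z$. If $\abs{J}>d$, each monomial of $Q$ misses some colour in
$J$. Adding or removing that colour from $S$ changes only the sign, so the inner
sum vanishes. The number of terms in \eqref{identity} is
\[
  L=\sum_{j=0}^d2^j\binom{kd}{j}\leq(2k)^d\sum_{j=0}^{kd}\binom{kd}{j}k^{-j}
  \leq(2ek)^d.
\]
The vector $z^S$ keeps each coordinate of $z$ independently with probability
$\sigma=\abs{S}/(kd)\leq1/k$. Apply the subadditive function
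$\abs{\,\cdot\,}^\alpha$ to \eqref{identity} and take expectations to obtain
\eqref{pw1}. In the centred case $EQ(z^S)=Q(\sigma z)$, and taking expectations
before norms gives \eqref{pw2}.
\end{proof}

For $0<\alpha\leq1$, let $\Phi_\alpha$ be the class of functions
$\phi\colon\R\to[0,\infty)$ for which there is $b\geq0$ with
\begin{equation}\label{triangle}
  \abs{\phi(s)-\phi(t)}\leq b\abs{s-t}^\alpha\leq\phi(s)+\phi(t),
  \qquad s,t\in\R.
\end{equation}
By the triangle inequality, $\phi(t)=\abs{x+ty}^\alpha$ satisfies
\eqref{triangle} with $b=\abs{y}^\alpha$. Moreover, \eqref{triangle} is
preserved when pairs $(\phi,b)$ are averaged. This reduces matters to one
variable.

\begin{lemma}\label{tensor}
Let $m\geq2$. For $i\leq n$, let $K_i$ be a Markov kernel from the support of
$Z_i$ to $\R$, with finite $\alpha$th moments, such that
$\norm{K_i\phi(Z_i)}_m\leq\norm{\phi(Z_i)}_2$ for all $\phi\in\Phi_\alpha$. Let
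$K_i$ act on the $i$th variable. Then $f=\abs{Q}^\alpha$ satisfies
\[
  \norm{K_1\cdots K_nf(Z)}_m\leq\norm{f(Z)}_2.
\]
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Since $Q$ is affine in
$z_n$, the function $f$ belongs to $\Phi_\alpha$ in that variable, and so does
its average $g=K_1\cdots K_{n-1}f$. The assumption on $K_n$, Minkowski's
integral inequality and the induction hypothesis give, in turn,
\[
  \norm{K_ng}_m
  \leq\big\lVert\norm{g}_{L^2(Z_n)}\big\rVert_{L^m(Z_1,\dots,Z_{n-1})}
  \leq\big\lVert\norm{g}_{L^m(Z_1,\dots,Z_{n-1})}\big\rVert_{L^2(Z_n)}
  \leq\norm{f}_2.\qedhere
\]
\end{proof}

Condition $D_q$ enters only through the following estimate.

\begin{lemma}\label{one}
Let the real random variable $Z$ satisfy $D_q$, and let $m\geq2$ be an integer
with $\alpha=q/m\leq1$. There is $\sigma_0\in(0,1]$, depending only on
$m,\beta_2,\gamma$, such that for $0\leq\sigma\leq\sigma_0$ and $U=\phi(Z)$
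with $\phi\in\Phi_\alpha$,
\[
  \norm{\sigma U+(1-\sigma)EU}_m\leq\norm{U}_2.
\]
\end{lemma}
\begin{proof}
We have $U\in L^m$ by \eqref{moment} and \eqref{triangle}. We may assume that
$\norm{U}_2=1$ and that $b>0$ in \eqref{triangle}. Put
\[
  \mu=EU\in[0,1],\qquad V=U-\mu,\qquad v=EV^2=1-\mu^2,\qquad
  W=b\abs{Z}^\alpha.
\]
The point is that $V$ and $W$ differ by a bounded amount, so that $V$ inherits
the tail condition. By \eqref{triangle},
\begin{equation}\label{pair}
  \abs{U-U'}\leq b\abs{Z-Z'}^\alpha\leq U+U'.
\end{equation}
The second inequality and \eqref{spread} give
$\gamma b(\gamma c_Z)^\alpha\leq2$, hence $bc_Z^\alpha\leq2\gamma^{-2}$. In
view of \eqref{moment}, both $bc_Z^\alpha$ and $EW$ are at most
$w=2(1+\beta_2)\gamma^{-2}$. The middle term of \eqref{pair} lies between
$W-W'$ and $W+W'$, so integrating out $Z'$ yields
\[
  \abs{V}\leq W+w\qquad\text{and}\qquad W-w\leq U+\mu\leq V+2.
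\]
Let $s=w+3$. Then $\abs{V}\leq2s$ on $\{W\leq s\}$, and $1<V\leq2W$ on
$\{W>s\}$. In particular $P(W>s)\leq v$. Since $s\geq bc_Z^\alpha$, condition
\eqref{tail} gives $E[W^m;W>s]\leq\beta_2s^mP(W>s)$. Thus, for $2\leq j\leq m$,
\[
  E\abs{V}^j\leq(2s)^mv+2^mE[W^m;W>s]\leq(1+\beta_2)(2s)^mv.
\]
Finally, $\sigma U+(1-\sigma)\mu=\mu+\sigma V$ is non-negative for
$0\leq\sigma\leq1$, and $EV=0$. The binomial formula gives
\[
  E(\mu+\sigma V)^m\leq\mu^2+\sigma^2(1+\beta_2)(4s)^mv.
\]
This is at most $\mu^2+v=1$ when
$\sigma\leq\sigma_0=((1+\beta_2)(4s)^m)^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
\eqref{key1} The moments are finite by \eqref{moment} and independence. Choose
an integer $m\geq2$ with $\alpha=q/m\leq\min(1,p/2)$, and an integer
$k\geq1/\sigma_0$. Let $f=\abs{Q}^\alpha$. Lemmas~\ref{tensor} and~\ref{one},
applied to the kernels \eqref{resample}, give
$\norm{R_\sigma f(Z)}_m\leq\norm{f(Z)}_2$ for $\sigma\leq1/k$. By \eqref{pw1},
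\[
  \norm{Q(Z)}_q^\alpha=\norm{f(Z)}_m\leq(2ek)^d\norm{f(Z)}_2
  \leq(2ek)^d\norm{Q(Z)}_p^\alpha.
\]
So we may take $C=(2ek)^{1/\alpha}$.

\eqref{key2} Take $\alpha=1$ and $k=\lceil\beta\sqrt m\,\rceil$. By
\eqref{pw2}, it suffices to show that $\norm{Q(\sigma Z)}_m\leq\norm{Q(Z)}_2$
for $0\leq\sigma\leq1/k$. Since $\sigma\beta^2\leq1$, the formula
\[
  K_i\phi(t)=E[(1+\sigma tZ_i)\phi(Z_i)],\qquad\abs{t}\leq\beta,
\]
defines a Markov kernel with mean $\sigma t$. As $Q$ is affine in each variable,
$Q(\sigma z)=K_1\cdots K_nQ(z)$, and so
$\abs{Q(\sigma z)}\leq K_1\cdots K_n\abs{Q}(z)$. It remains to check the
hypothesis of Lemma~\ref{tensor}.

Write $K_i\phi(t)=a_0+a_1\sigma t$, where $a_0=E\phi(Z_i)$ and
$a_1=E[Z_i\phi(Z_i)]$. Bessel's inequality gives
$a_0^2+a_1^2\leq\norm{\phi(Z_i)}_2^2$. The variable $\sigma Z_i$ is centred and
bounded by $m^{-1/2}$. By convexity, replacing it by $\pm m^{-1/2}$ with equal
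probabilities can only increase the $m$th moment of $a_0+a_1\sigma Z_i$.
Therefore
\[
  E(a_0+a_1\sigma Z_i)^m\leq\sum_{j=0}^{m/2}\binom{m}{2j}m^{-j}
  a_0^{m-2j}a_1^{2j}\leq(a_0^2+a_1^2)^{m/2},
\]
where the last step uses
$\binom{m}{2j}\big/\binom{m/2}{j}=\prod_{l=1}^j\frac{m-2l+1}{2l-1}\leq m^j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Adamczak(2019)]{Adamczak}
R.~Adamczak (2019). On almost sure convergence of random variables with finite
chaos decomposition. arXiv:1909.09576.

\bibitem[Amireddy et~al.(2024)]{ABPSS}
P.~Amireddy, A.~R. Behera, M.~Paraashar, S.~Srinivasan and M.~Sudan (2024).
Local correction of linear functions over the Boolean cube. arXiv:2403.20305.

\bibitem[Basse(2009)]{Basse}
A.~Basse (2009). Integrability of seminorms. arXiv preprint. Journal version:
A.~Basse-O'Connor, \emph{Electron. J. Probab.} 16 (2011), 216--229.

\bibitem[Bonami(1970)]{Bonami}
A.~Bonami (1970). \'Etude des coefficients de Fourier des fonctions de
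$L^p(G)$. \emph{Ann. Inst. Fourier} 20, 335--402.

\bibitem[Borell(1979)]{Borell79}
C.~Borell (1979). On the integrability of Banach space valued Walsh
polynomials. \emph{S\'eminaire de Probabilit\'es} XIII, 1--3.

\bibitem[Borell(1984)]{Borell84}
C.~Borell (1984). On polynomial chaos and integrability.
\emph{Probab. Math. Statist.} 3, 191--203.

\bibitem[Eskenazis and Ivanisvili(2019)]{EI}
A.~Eskenazis and P.~Ivanisvili (2019). Polynomial inequalities on the Hamming
cube. arXiv:1902.02406.

\bibitem[Fernique(1970)]{Fernique70}
X.~Fernique (1970). Int\'egrabilit\'e des vecteurs gaussiens.
\emph{C. R. Acad. Sci. Paris S\'er. A} 270, 1698--1699.

\bibitem[Fernique(1997)]{Fernique97}
X.~Fernique (1997). \emph{Fonctions al\'eatoires gaussiennes, vecteurs
al\'eatoires gaussiens}. Centre de Recherches Math\'ematiques, Montr\'eal.

\bibitem[Hitczenko et~al.(1998)]{HKLSSZ}
P.~Hitczenko, S.~Kwapie\'n, W.~V. Li, G.~Schechtman, T.~Schlumprecht and
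J.~Zinn (1998). Hypercontractivity and comparison of moments of iterated maxima
and minima of independent random variables. \emph{Electron. J. Probab.} 3,
no.~2, 1--26. (Numbering as in arXiv:math/9607209.)

\bibitem[Krakowiak and Szulga(1986)]{KS86}
W.~Krakowiak and J.~Szulga (1986). Random multilinear forms.
\emph{Ann. Probab.} 14, 955--973.

\bibitem[Krakowiak and Szulga(1988)]{KS88}
W.~Krakowiak and J.~Szulga (1988). Hypercontraction principle and random
multilinear forms. \emph{Probab. Theory Related Fields} 77, 325--342.

\bibitem[Kwapie\'n and Szulga(1991)]{KwS}
S.~Kwapie\'n and J.~Szulga (1991). Hypercontraction methods in moment
inequalities for series of independent random variables in normed spaces.
\emph{Ann. Probab.} 19, 369--379.

\bibitem[Kwapie\'n and Woyczy\'nski(1992)]{KW}
S.~Kwapie\'n and W.~A. Woyczy\'nski (1992). \emph{Random Series and Stochastic
Integrals: Single and Multiple}. Birkh\"auser, Boston.

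\end{thebibliography}
\end{document}
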